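# A short proof of the thermodynamic limit of the non-uniform electron gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csirik and Laestadius proved that the quantum electron gas with a prescribed periodic density has a thermodynamic limit, and that two ways of cutting off the density give the same limit. We give a short, self-contained proof based on two facts. Fermionic states localized in overlapping regions can be glued at no cost in energy, and any state can be cut along a random rectangular grid at small cost. The proof gives a variational formula for the limit, allows more general domains, and also covers the classical gas.

## 1. Introduction

Fix $\hbar>0$. Let $\Gamma$ be a density operator on the fermionic Fock space over $L^2(\mathbb R^3)$ that commutes with the particle number. Write $\gamma$ for its one-body density matrix, $\rho$ for its density, and $\rho^{(2)}$ for its density of ordered pairs of distinct particles. Put $\sigma=\rho^{(2)}-\rho\otimes\rho$ and
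$$
\mathcal E(\Gamma)=\hbar^2\operatorname{Tr}(-\Delta\gamma)+\frac12\iint\frac{\sigma(x,y)}{|x-y|}\,dx\,dy,
\qquad
E(\rho)=\inf_{\rho_\Gamma=\rho}\mathcal E(\Gamma).
$$
Thus $E$ is the grand-canonical Levy–Lieb functional minus the direct Coulomb energy.

Let $\zeta\ge0$ be lattice-periodic, with $\sqrt\zeta\in H^1_{\rm loc}(\mathbb R^3)$. Put $\zeta_{R,a}=\zeta(R(\cdot-a))$. Let $\operatorname{Av}$ denote the mean over $a\in\mathbb R^3$ followed by the Haar average over $R\in SO(3)$. For a bounded open set $\Omega$, put
$$
\partial_s\Omega=\{x:\operatorname{dist}(x,\partial\Omega)\le s\},\quad
\Omega^{s-}=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\ge s\},\quad
\Omega^{s+}=\Omega\cup\partial_s\Omega .
$$
A *mollifier* is a smooth probability density $\eta$ supported in the unit ball, and $\eta_\delta$ is its rescaling to the ball of radius $\delta$.

We prove the main theorem of Csirik and Laestadius [1, Theorem 3.3].

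**Theorem 1.** *There is a real number $e_*$, depending only on $\zeta$ and $\hbar$, with the following property. Let $\Omega_N$ be bounded open sets with $L_N=|\Omega_N|^{1/3}\to\infty$. Suppose that, for some constants $C,t_0>0$,*
$$|\partial_r\Omega_N|\le CrL_N^2\qquad(0\le r<t_0L_N).$$

*(i) If $\delta_N/L_N\to0$ and $\delta_NL_N\to\infty$, then for every mollifier $\eta$,*
$$
\frac1{|\Omega_N|}\operatorname{Av}E\big((1_{\Omega_N}*\eta_{\delta_N})\,\zeta_{R,a}\big)\to e_*.
$$

*(ii) If $s_N\to\infty$ and $s_N/L_N\to0$, then*
$$
\frac1{|\Omega_N|}\operatorname{Av}\,\inf\Big\{E(\rho):\ \sqrt\rho\in H^1,\ \ 1_{\Omega_N^{s_N-}}\zeta_{R,a}\le\rho\le1_{\Omega_N^{s_N+}}\zeta_{R,a}\Big\}\to e_*.
$$

### Previous work

For constant $\zeta$, the theorem is due to Lewin, Lieb and Seiringer, who proved (ii) in [2] and (i) in [3]. Csirik's recent identification of that limit with the jellium energy [4] takes these results as input.

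For periodic $\zeta$, the only proof I know is that of [1], which follows [2, 3]. It uses three substantial results:

- the smeared Graf–Schenker inequality [5, 6];
- the Lieb–Oxford inequality;
- the kinetic energy upper bound of [3].

Since subadditivity is not available for $E$, it also needs a decoupling upper bound. The trial state lives on shrunken tetrahedra and a separate "skeleton" between them. The resulting electrostatic error is estimated by Fourier analysis, after averaging over translations, rotations and dilations. The limit is then constructed for tetrahedra, the two cutoffs are compared there, and the result is transferred to general domains.

### What is new

The proof below uses none of these results or intermediate steps. We replace the energy of a cut-off density by the least *localized* energy of a state whose density is locally $\zeta$. Localized states can be glued even when they overlap, and gluing does not increase the energy (Lemma 3). Conversely, a one-dimensional computation shows that every state can be cut into such pieces at small cost (Lemma 5). The upper and lower bounds therefore involve the same quantity, and $e_*$ is its infimum over cells, formula (11).

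This gives both parts of Theorem 1 at once, through a stronger statement that involves no averaging.

**Theorem 2.** *There are $e_*\in\mathbb R$ and a periodic function $0\le M\in L^1_{\rm loc}$, depending only on $\zeta$ and $\hbar$, with the following property. Let $\Omega_N$ be nonempty bounded open sets and let $s_N\ge0$ satisfy the van Hove condition*
$$
|\partial_{s_N+r}\Omega_N|=o(|\Omega_N|)\quad\text{for every fixed }r>0. \tag{H}
$$

*(a) If $\sqrt{\rho_N}\in H^1$ and $1_{\Omega_N^{s_N-}}\zeta\le\rho_N\le1_{\Omega_N^{s_N+}}\zeta$, then*
$$E(\rho_N)\ge e_*|\Omega_N|-o(|\Omega_N|).$$

*(b) If $f_N$ is Lipschitz and $1_{\Omega_N^{s_N-}}\le f_N\le1_{\Omega_N^{s_N+}}$, then*
$$E(f_N^2\zeta)\le e_*|\Omega_N|+2\int|\nabla f_N|^2M+o(|\Omega_N|).$$

It follows that the average $\operatorname{Av}$ can be dropped in Theorem 1(ii), and also in (i) if $\inf_N\delta_N>0$. The assumptions in [1] that $\Omega_N$ is connected and $\eta$ is radial are not needed.

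Sections 2–5 contain the complete proof. Section 6 obtains the classical limit [1, Theorem 3.1] by the same argument. The convergence rates and local density estimates of [1] are separate results and are not treated here.

### Borrowed ideas

The gluing map is the Fock-space localization of Dereziński–Gérard [7] and Ammari (see [6, Appendix A]), used in the reverse direction. Its one-body version appears in the trial states of [3]. Sliding a window and showing that the discarded interaction is positive definite is the method of Conlon–Lieb–Yau [8] and Graf–Schenker [5]. Cells of many sizes are used in [9, 10]. Our distribution of side lengths is the "random binning" of Rahimi and Recht [11].

## 2. Elementary facts

From now on, a *state* is a $\Gamma$ as above with compactly supported density and finite kinetic and Coulomb energies. Only these contribute to the infima we consider. For a state, $\sqrt\rho\in H^1$, so the direct energy is finite. Also $\rho^{(2)}\in L^1$, because $|x-y|$ is bounded on its support.

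**Interaction bounds.** Put $w(x)=1/|x|$ and $I(v)=\frac12\iint v(x-y)\sigma(x,y)$. Dropping $\rho^{(2)}\ge0$ gives
$$
I(v)\ge-\frac12\int\rho\,(v*\rho)\ge-\frac12\|v\|_1\int\rho^2\qquad\text{if }v\ge0. \tag{1}
$$
If $x_i$ are the random particle positions and $\nu=\sum_i\delta_{x_i}-\rho$, the expectation of $\iint v(x-y)\,d\nu(x)\,d\nu(y)$ is $2I(v)+v(0)\int\rho$. This gives Onsager's bound
$$
I(v)\ge-\frac{v(0)}2\int\rho\qquad\text{if $v$ is continuous and positive definite.} \tag{2}
$$
The functions $e^{-t|x|}$ are positive definite, and hence so is
$$v_m(x)=\frac{1-e^{-m|x|}}{|x|}=\int_0^me^{-t|x|}\,dt,\qquad v_m(0)=m.$$
Applying (2) and (1) to the two terms of $w=v_1+e^{-|x|}/|x|$ gives
$$
\mathcal E(\Gamma)\ge-2\pi\int(\rho+\rho^2). \tag{3}
$$

**Square roots** (Glaeser [12]). If $F\ge0$ has Hessian bounded in norm by $K$, Taylor's formula gives
$$0\le F\big(x-\nabla F(x)/K\big)\le F(x)-|\nabla F(x)|^2/(2K).$$
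So $\sqrt F$ is Lipschitz with constant $\sqrt{K/2}$. For $F=1_\Omega*\eta_\delta$, in any dimension, we can take $K$ of order $\delta^{-2}$. Therefore
$$
\big|\nabla\sqrt{1_\Omega*\eta_\delta}\big|\le C_\eta\,\delta^{-1}\,1_{\partial_\delta\Omega}. \tag{4}
$$

**Periodic means.** Assume (H), fix $r\ge0$, and let $p\in L^1_{\rm loc}$ be periodic with mean $\overline p$. Only $o(|\Omega_N|)$ period cells meet $\partial_{s_N+r}\Omega_N$. Summing over cells gives
$$
\int_{\Omega_N^{(s_N+r)\pm}}p=\overline p\,|\Omega_N|+o(|\Omega_N|),
\qquad
\int_{\partial_{s_N+r}\Omega_N}|p|=o(|\Omega_N|). \tag{5}
$$

## 3. Gluing

A *window* is a compactly supported Lipschitz function $\chi$ with $0\le\chi\le1$. Write $\chi_u=\chi(\cdot-u)$. A window is a *tile* if $\sum_{z\in\mathcal Z}\chi_z^2=1$ for some lattice $\mathcal Z$. In that case $V_\chi=\int\chi^2$ is the volume of a cell of $\mathcal Z$.

The energy of a state in the window $\chi$ is
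$$
\mathcal E_\chi(\Gamma)=\hbar^2\operatorname{Tr}(-\Delta\,\chi\gamma\chi)+\frac12\iint\frac{\chi(x)^2\chi(y)^2\sigma(x,y)}{|x-y|}\,dx\,dy. \tag{6}
$$
If $\gamma=\sum_k|\psi_k\rangle\langle\psi_k|$ and $\tau=\sum_k|\nabla\psi_k|^2$, then $\tau,\nabla\rho,\rho\in L^1$ and
$$
\operatorname{Tr}(-\Delta\,\chi\gamma\chi)=\int\big(\chi^2\tau+\chi\nabla\chi\cdot\nabla\rho+|\nabla\chi|^2\rho\big). \tag{7}
$$

**Lemma 3 (gluing).** *Let $\Gamma_1,\dots,\Gamma_n$ be states, and let $\xi_1,\dots,\xi_n$ be windows with $\sum_j\xi_j^2\le1$. There is a state $\Gamma$ with*
$$\rho=\sum_j\xi_j^2\rho_j,\qquad \mathcal E(\Gamma)\le\sum_j\mathcal E_{\xi_j}(\Gamma_j).$$

*Proof.* Let $\Gamma_0$ be the vacuum and put $\xi_0=(1-\sum_{j\ge1}\xi_j^2)^{1/2}$. With $\mathfrak h=L^2(\mathbb R^3)$, the map $J\psi=(\xi_0\psi,\dots,\xi_n\psi)$ is an isometry from $\mathfrak h$ into $\mathfrak h^{\oplus(n+1)}$. Fock spaces turn orthogonal sums into tensor products, so
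$$
\mathcal F(\mathfrak h)^{\otimes(n+1)}\cong\mathcal F(\mathfrak h^{\oplus(n+1)})\cong\mathcal F(J\mathfrak h)\otimes\mathcal F\big((J\mathfrak h)^\perp\big).
$$
Take $\Gamma_0\otimes\dots\otimes\Gamma_n$, trace out $\mathcal F((J\mathfrak h)^\perp)$, and identify $J\mathfrak h$ with $\mathfrak h$. The result is a fermionic density operator $\Gamma$ that commutes with the particle number. Its correlations are computed in the product state by substituting
$$a(x)\mapsto\sum_j\xi_j(x)a_j(x),$$
where $a_j$ is the annihilation operator of the $j$-th copy of $\mathfrak h$.

Each $\Gamma_j$ commutes with its own particle number. Hence $\langle a_i^*a_j\rangle=0$ unless $i=j$, and $\langle a_i^*a_j^*a_ka_l\rangle=0$ unless $(k,l)$ is $(j,i)$ or $(i,j)$. With $\gamma_j'=\xi_j\gamma_j\xi_j$, it follows that $\gamma=\sum_j\gamma_j'$ and
$$
\rho^{(2)}(x,y)=\sum_j\xi_j(x)^2\xi_j(y)^2\rho_j^{(2)}(x,y)
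+\sum_{i\ne j}\big(\gamma_i'(x,x)\gamma_j'(y,y)-\gamma_i'(x,y)\gamma_j'(y,x)\big).
$$
Subtracting $\rho\otimes\rho$ cancels the direct terms with $i\ne j$, so
$$
\mathcal E(\Gamma)=\sum_{j\ge1}\mathcal E_{\xi_j}(\Gamma_j)-\frac12\sum_{i\ne j}\iint\frac{\gamma_i'(x,y)\gamma_j'(y,x)}{|x-y|}\,dx\,dy.
$$
Write $\gamma_i'=\sum_k|\psi_k\rangle\langle\psi_k|$ and $\gamma_j'=\sum_l|\varphi_l\rangle\langle\varphi_l|$. The last numerator is $\sum_{k,l}F_{kl}(x)\overline{F_{kl}(y)}$, where $F_{kl}=\psi_k\overline{\varphi_l}$. By Cauchy–Schwarz, this series is absolutely dominated by $\rho(x)\rho(y)$. Since the Coulomb kernel is positive definite, each exchange integral is finite and nonnegative. ∎

Define the *cell energy* of a window by
$$
G(\chi)=\inf\{\mathcal E_\chi(\Gamma):\ \rho_\Gamma=\zeta\text{ a.e. in a neighbourhood of }\operatorname{supp}\chi\}.
$$
Lemma 3 gives our substitute for subadditivity, with no error term:
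$$
E\Big(\sum_j\xi_j^2\,\zeta\Big)\le\sum_jG(\xi_j)\qquad\text{whenever }\sum_j\xi_j^2\le1. \tag{8}
$$

Put $M=K(\zeta+\zeta^2+|\nabla\sqrt\zeta|^2)$, with $K\ge2\pi$ sufficiently large depending on $\zeta$ and $\hbar$. This function is periodic, and it is locally integrable by the Sobolev inequality.

**Lemma 4.** *For every window $\chi$, state $\Gamma$ and measurable set $S$,*
$$
\mathcal E_\chi(\Gamma)\ge-\int_S\chi^2M\qquad\text{if }\rho\le1_S\zeta\text{ on }\operatorname{supp}\chi, \tag{9}
$$
$$
|G(\chi)|\le\int(\chi^2+|\nabla\chi|^2)M. \tag{10}
$$

*Proof.* Lemma 3 with $n=1$ gives a state with density $\chi^2\rho$ and energy at most $\mathcal E_\chi(\Gamma)$. Applying (3) to it proves (9). In particular $G(\chi)\ge-\int\chi^2M$.

For the upper bound, fix a tile $\varphi$ so small that every translate of its support has $\zeta$-mass at most $1$. By periodicity, a rescaling of $1_{[-1,1]^3}\prod_i\cos(\pi x_i/2)$ will do. Let
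$$\gamma=\sum_z|\varphi_z\sqrt\zeta\rangle\langle\varphi_z\sqrt\zeta|,$$
where $z$ runs over enough points of the lattice of $\varphi$, finitely many, that $\sum_z\varphi_z^2=1$ near $\operatorname{supp}\chi$. By Cauchy–Schwarz, $\langle\psi,\gamma\psi\rangle\le\sum_z\int\varphi_z^2|\psi|^2$, so $0\le\gamma\le1$.

Occupy each eigenvector of $\gamma$ independently, with probability equal to its eigenvalue. This mixture of Slater determinants has one-body matrix $\gamma$ and $\sigma=-|\gamma(x,y)|^2\le0$. Hence
$$
G(\chi)\le\hbar^2\sum_z\int|\nabla(\chi\varphi_z\sqrt\zeta)|^2
\le3\hbar^2\int\Big(|\nabla\chi|^2\zeta+\chi^2\zeta\sum_z|\nabla\varphi_z|^2+\chi^2|\nabla\sqrt\zeta|^2\Big).
$$
The sum $\sum_z|\nabla\varphi_z|^2$ is bounded independently of $\chi$, which proves (10). ∎

For a tile $\chi$, the function $u\mapsto G(\chi_u)$ has the periods of $\zeta$ and is bounded by (10). It is also upper semicontinuous, hence measurable. Indeed, a state admissible at $u$ is admissible near $u$, and $\mathcal E_{\chi_u}(\Gamma)$ is continuous in $u$ by (6) and (7). We may therefore define
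$$
g(\chi)=\frac1{V_\chi}\operatorname*{mean}_{u\in\mathbb R^3}G(\chi_u),
\qquad
e_*=\inf_{\chi\text{ a tile}}g(\chi). \tag{11}
$$
By (9) and (10), $-\overline M\le g(\chi)<\infty$. So $e_*$ is finite.

## 4. Cutting

Slide a tile over a state and integrate the energy seen in it. By (6), (7) and $\int\chi\nabla\chi=0$,
$$
\mathcal A_\chi(\Gamma):=\frac1{V_\chi}\int\mathcal E_{\chi_u}(\Gamma)\,du
=\hbar^2\operatorname{Tr}(-\Delta\gamma)+\hbar^2\frac{\|\nabla\chi\|_2^2}{V_\chi}\int\rho+I(wh_\chi), \tag{12}
$$
where
$$h_\chi(x)=\frac1{V_\chi}\int\chi(y)^2\chi(x+y)^2\,dy\in[0,1].$$

**Lemma 5 (cutting).** *For each $0<\varepsilon<1$ there are a random tile $\chi$ and a number $\lambda\in[e^{-3\varepsilon^3},1]$ such that every state with $\rho\le1_S\zeta$ satisfies*
$$
\mathcal E(\Gamma)\ge\lambda\,\mathbb E\,\mathcal A_\chi(\Gamma)-C\varepsilon\int_SM. \tag{13}
$$
*The constant $C$ depends only on $\hbar$.*

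*Proof.* Put $\mu=\varepsilon^2$. A random length $\ell>0$ with probability density $\mu^2\ell e^{-\mu\ell}$ satisfies
$$
\mathbb E\,\ell^{-1}=\mu,\qquad
\mathbb E\Big(1-\frac{|t|}\ell\Big)_+=\int_{|t|}^\infty(\ell-|t|)\mu^2e^{-\mu\ell}\,d\ell=e^{-\mu|t|}. \tag{14}
$$
Let $\phi$ be a fixed even mollifier on $\mathbb R$, rescaled to $[-\varepsilon/2,\varepsilon/2]$, and put $\theta_\ell=1_{(0,\ell)}*\phi$. Take three independent copies $\ell_i$ of $\ell$ and an independent Haar-distributed rotation $R$. Define
$$\chi(x)^2=\prod_{i=1}^3\theta_{\ell_i}\big((Rx)_i\big).$$
The translates of $\theta_\ell$ by $\ell\mathbb Z$ sum to $1$, so $\chi$ is a tile with $V_\chi=\ell_1\ell_2\ell_3$.

*Kinetic term.* By (4), $\int|(\sqrt{\theta_\ell})'|^2\le C/\varepsilon$. Hence
$$\mathbb E\,\frac{\|\nabla\chi\|_2^2}{V_\chi}\le\frac{3C}\varepsilon\,\mathbb E\,\ell^{-1}=3C\varepsilon. \tag{15}$$

*Interaction term.* The function $\psi=\phi*\phi$ is an even probability density on $[-\varepsilon,\varepsilon]$. The autocorrelation of $\theta_\ell$, divided by $\ell$, is $(1-|\cdot|/\ell)_+*\psi$. So (14) gives
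$$
\mathbb E\,h_\chi(x)=\mathbb E\prod_{i=1}^3k\big((Rx)_i\big),
\qquad k(t)=\int e^{-\mu|t-y|}\psi(y)\,dy.
$$
Let $c=\int e^{\mu y}\psi(y)\,dy\in[1,e^{\mu\varepsilon}]$ and $\lambda=c^{-3}$. For $t\ge0$ and $|y|\le\varepsilon$ we have $t-y\le|t-y|\le t+\varepsilon$, with equality on the left if $t\ge\varepsilon$. Since $k$ is even,
$$
1-2\mu\varepsilon\,1_{\{|t|\le\varepsilon\}}\le\frac{k(t)}{c\,e^{-\mu|t|}}\le1.
$$
Writing $|x|_1=\sum_i|x_i|\ge|x|$, we deduce
$$
\lambda\prod_ik(x_i)=e^{-\mu|x|_1}-q(x),
\qquad
0\le q(x)\le2\mu\varepsilon\,e^{-\mu|x|}\sum_i1_{\{|x_i|\le\varepsilon\}}.
$$
Therefore
$$
w(x)\big(1-\lambda\,\mathbb E\,h_\chi(x)\big)
=\mathbb E\,\frac{1-e^{-\mu|Rx|_1}}{|x|}+\mathbb E\,\frac{q(Rx)}{|x|}.
$$
The vector $Rx$ has the law of $|x|\omega$, with $\omega$ uniform on the unit sphere. So the first term on the right is $\mathbb E\,v_{\mu|\omega|_1}(x)$, which is continuous, positive definite, and at most $2\mu$ at the origin. The second term is nonnegative, with integral at most
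$$
3\cdot2\mu\varepsilon\cdot2\varepsilon\int_{\mathbb R^2}\frac{e^{-\mu|y|}}{|y|}\,dy=24\pi\varepsilon^2.
$$
By (2) and (1),
$$
I(w)\ge\lambda\,\mathbb E\,I(wh_\chi)-\varepsilon^2\int\rho-12\pi\varepsilon^2\int\rho^2.
$$
Since $\lambda\le1$ and the kinetic energy is nonnegative, combining this with (12) and (15) proves (13). ∎

## 5. The thermodynamic limit

### Proof of Theorem 2

Fix a tile $\chi$, with lattice $\mathcal Z$ and support in $\{|x|<r\}$. Put
$$
S_N=\Omega_N^{s_N+},\qquad U_N=\Omega_N^{(s_N+r)-},\qquad W_N=\partial_{s_N+r}\Omega_N\setminus U_N.
$$
If $u\in U_N$, a neighbourhood of $\operatorname{supp}\chi_u$ lies in $\Omega_N^{s_N-}$. If $u\notin U_N\cup W_N$, then $\operatorname{supp}\chi_u$ is disjoint from $S_N$. By (5),
$$
\frac1{V_\chi}\int_{U_N}G(\chi_u)\,du=g(\chi)|\Omega_N|+o(|\Omega_N|),\qquad |W_N|=o(|\Omega_N|). \tag{16}
$$
Below, $C_\chi$ denotes constants independent of $N$ and $u$.

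**(b)** For every $t\in\mathbb R^3$, inequality (8) gives
$$E(f_N^2\zeta)\le\sum_{u\in t+\mathcal Z}G(f_N\chi_u).$$
The summand equals $G(\chi_u)$ for $u\in U_N$ and vanishes for $u\notin U_N\cup W_N$. For $u\in W_N$, it is at most $C_\chi+2\int\chi_u^2|\nabla f_N|^2M$ by (10). Insert these bounds and average $t$ over a cell of $\mathcal Z$:
$$
E(f_N^2\zeta)\le\frac1{V_\chi}\int_{U_N}G(\chi_u)\,du+C_\chi|W_N|+2\int|\nabla f_N|^2M.
$$
By (16), this is (b) with $g(\chi)$ in place of $e_*$. Since the tile is arbitrary, (b) follows.

**(a)** Let $\Gamma_N$ be any states with densities $\rho_N$. For $u\in U_N$ we have $\mathcal E_{\chi_u}(\Gamma_N)\ge G(\chi_u)$ by definition. By (9), $\mathcal E_{\chi_u}(\Gamma_N)$ is at least $-C_\chi$ for $u\in W_N$, and is nonnegative for $u\notin U_N\cup W_N$. So (16) gives, for every tile,
$$
\liminf_{N\to\infty}\frac{\mathcal A_\chi(\Gamma_N)}{|\Omega_N|}\ge g(\chi)\ge e_*.
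$$
Integrating (9) over $u$ also gives $\mathcal A_\chi(\Gamma_N)\ge-\int_{S_N}M$. By (5), the quotients above are thus bounded below uniformly in $N$ and $\chi$. Apply Lemma 5 and Fatou's lemma:
$$
\liminf_{N\to\infty}\frac{\mathcal E(\Gamma_N)}{|\Omega_N|}\ge\lambda e_*-C\varepsilon\overline M.
$$
Letting $\varepsilon\to0$, so that $\lambda\to1$, proves (a). ∎

### Proof of Theorem 1

In case (i), put $s_N=\delta_N$. In both cases (H) holds, because for large $N$
$$|\partial_{s_N+r}\Omega_N|\le C(s_N+r)L_N^2=o(L_N^3).$$

The functional $E$ is invariant under rigid motions, so moving $\zeta$ is equivalent to moving the domain and the cutoff. Condition (H) is preserved if each $\Omega_N$ is moved by its own rigid motion. Choosing a nearly worst motion for each $N$, we see that Theorem 2 holds for $\zeta_{R,a}$ and $M_{R,a}=M(R(\cdot-a))$, with the same $e_*$ and with errors uniform in $(R,a)$.

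Both lower bounds now follow from (a). For (i), we use that $1_{\Omega^{\delta-}}\le1_\Omega*\eta_\delta\le1_{\Omega^{\delta+}}$.

For the upper bound in (i), apply (b) to $f_N=\sqrt{1_{\Omega_N}*\eta_{\delta_N}}$. By Fubini's theorem and (4),
$$
\operatorname{Av}\int|\nabla f_N|^2M_{R,a}=\overline M\int|\nabla f_N|^2
\le C\,\frac{|\partial_{\delta_N}\Omega_N|}{\delta_N^2}
\le\frac{C'|\Omega_N|}{\delta_NL_N}=o(|\Omega_N|).
$$
For the upper bound in (ii), the density $(1_{\Omega_N}*\eta)\zeta_{R,a}$ is admissible once $s_N\ge1$. Apply (i) with $\delta_N=1$. ∎

If $\inf_N\delta_N>0$, then (4) and (5) give $\int|\nabla f_N|^2M_{R,a}=o(|\Omega_N|)$ uniformly in $(R,a)$. In that case, and always in (ii), the convergence therefore holds uniformly in $(R,a)$ without averaging.

## 6. The classical gas

The classical limit already has a short proof by Fisher's subadditivity method [1, 2, 13]. The argument above also gives it, without the Lieb–Oxford inequality, connectedness or averaging.

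Let $0<\beta<d$ and $w(x)=|x|^{-\beta}$ on $\mathbb R^d$. Let $E^{\rm cl}(\rho)$ be the infimum of $I(w)$ over random finite point configurations with density $\rho$. Here $\sigma$ is a measure, and (1) and (2) are unchanged.

**Theorem 6.** *Let $0\le\zeta\in L^{1+\beta/d}_{\rm loc}(\mathbb R^d)$ be periodic. There is $e_*^{\rm cl}\in\mathbb R$ such that, whenever (H) holds with $s_N=0$,*
$$E^{\rm cl}(1_{\Omega_N}\zeta_{R,a})/|\Omega_N|\to e_*^{\rm cl}\quad\text{uniformly in }(R,a).$$

The uniformly Fisher-regular sequences of [1, Theorem 3.1] satisfy this hypothesis, so that theorem follows by averaging.

*Proof.* Delete all kinetic and gradient terms. Let the states be random configurations of finite energy with compactly supported density in $L^{1+\beta/d}$. Let the windows be indicators of bounded Borel sets, and the tiles indicators of half-open boxes of any orientation. Define $G$, $g$ and $e_*^{\rm cl}$ as before. The energy $\mathcal E_{\chi_u}$ is still continuous in $u$ for a tile, since almost surely no point lies on the boundary of a given box.

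Section 5, with $f_N=1_{\Omega_N}$, uses only (5), (8), (9), (10) and (13). We verify the last four.

*Proof of (8).* The windows are now indicators of disjoint sets. Restrict each configuration to its set and superpose the restrictions independently. Then $\sigma=\sum_j(\xi_j\otimes\xi_j)\sigma_j$, so the energies add.

*Proof of (9) and (10).* For $0<b\le\beta$, write
$$
|x|^{-b}=c_b\Big(\int_0^1+\int_1^\infty\Big)e^{-t|x|}t^{b-1}\,dt=w_1(x)+w_2(x).
$$
Then $w_1$ is continuous and positive definite, and $0\le w_2\le C|x|^{-b}e^{-|x|/2}$. The periodization of $w_2$ lies in $L^{(d+\beta)/(2\beta)}_{\rm loc}$, because $b(d+\beta)/(2\beta)<d$. By Young's inequality on the torus, the periodic function $M_b=\zeta\,(w_1(0)+w_2*\zeta)$ is locally integrable.

Let $p\ge0$ be continuous and positive definite, so that $p\le p(0)$. Apply (2) to $pw_1$ and the first inequality of (1) to $pw_2$:
$$
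I\big(p\,|\cdot|^{-b}\big)\ge-p(0)\int_SM_b\qquad\text{if }\rho\le1_S\zeta. \tag{17}
$$
Fix $0<\alpha<\min(1,\beta)$ and put $M=M_\beta+M_{\beta-\alpha}$. Applying (17) with $p=1$ and $b=\beta$ to a restricted configuration gives (9). A Poisson process has $\sigma=0$, so $G\le0$, and (10) follows.

*Proof of (13).* Use the random box of Lemma 5, now with $d$ sides and no smoothing. Let $\mu>0$ itself be random, with $\mathbb E\,e^{-\mu t}=e^{-\varepsilon t^\alpha}$ for $t\ge0$. This is the one-sided stable law [14, §XIII.6]. By (14), $\mathbb E\,h_\chi(x)=\mathbb E\exp(-\varepsilon|\omega|_1^\alpha|x|^\alpha)$. Therefore
$$
w\,(1-\mathbb E\,h_\chi)=p\,|\cdot|^{-(\beta-\alpha)},
\qquad
p(x)=\mathbb E\int_0^{\varepsilon|\omega|_1^\alpha}e^{-t|x|^\alpha}\,dt.
$$
By the same stable law, each $e^{-t|x|^\alpha}$ is a mixture of functions $e^{-m|x|}$. So $p$ is nonnegative, continuous and positive definite, with $p(0)\le\varepsilon\sqrt d$. Now (17) gives (13) with $\lambda=1$ and $C=\sqrt d$. ∎

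## References

1. M. A. Csirik and A. Laestadius, *The non-uniform electron gas*, arXiv:2603.21200 (2026).
2. M. Lewin, E. H. Lieb and R. Seiringer, *Statistical mechanics of the uniform electron gas*, J. Éc. polytech. Math. 5 (2018), 79–116.
3. M. Lewin, E. H. Lieb and R. Seiringer, *The local density approximation in density functional theory*, Pure Appl. Anal. 2 (2020), 35–73.
4. M. A. Csirik, *Equality of the Jellium and the Uniform Electron Gas Energies*, arXiv:2610.20910 (2026).
5. G. M. Graf and D. Schenker, *On the molecular limit of Coulomb gases*, Comm. Math. Phys. 174 (1995), 215–227.
6. C. Hainzl, M. Lewin and J. P. Solovej, *The thermodynamic limit of quantum Coulomb systems. Part II. Applications*, Adv. Math. 221 (2009), 488–546.
7. J. Dereziński and C. Gérard, *Asymptotic completeness in quantum field theory. Massive Pauli–Fierz Hamiltonians*, Rev. Math. Phys. 11 (1999), 383–450.
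8. J. G. Conlon, E. H. Lieb and H.-T. Yau, *The $N^{7/5}$ law for charged bosons*, Comm. Math. Phys. 116 (1988), 417–448.
9. J. N. Gregg, *The existence of the thermodynamic limit in Coulomb-like systems*, Comm. Math. Phys. 123 (1989), 255–276.
10. C. Cotar and M. Petrache, *Next-order asymptotic expansion for N-marginal optimal transport with Coulomb and Riesz costs*, Adv. Math. 344 (2019), 137–233.
11. A. Rahimi and B. Recht, *Random features for large-scale kernel machines*, Advances in Neural Information Processing Systems 20 (2007), 1177–1184.
12. G. Glaeser, *Racine carrée d'une fonction différentiable*, Ann. Inst. Fourier 13 (1963), 203–210.
13. M. E. Fisher, *The free energy of a macroscopic system*, Arch. Rational Mech. Anal. 17 (1964), 377–410.
14. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
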